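\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\len}{len}

\begin{document}
\title[Sharp Heat Kernel Estimates]{Geodesic Metrics and Sharp Heat Kernel Estimates on Rotated Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the off-diagonal decay of the heat kernel on the rotated triangle $K_\lambda$, for every $\lambda\in(0,1/2)$, each of Cao's regular self-similar resistance forms, and every doubling self-similar measure. Chang and Liu obtained matching sub-Gaussian bounds when the two scaling exponents satisfy $\beta_1\ge\beta_4$. We remove this restriction. The correct exponent $\beta$ equals $\beta_1$ until $\beta_4/\beta_1$ reaches a threshold larger than $1$, and lies strictly between $\beta_1$ and $\beta_4$ afterwards. We also identify the constant in the exponential, so that the upper and lower rates differ only by factors $1\pm\eps$. Beyond the threshold, under a non-lattice condition, this gives an estimate of Li--Yau type and an exact Varadhan formula. For some other parameters we prove that the Varadhan limit does not exist.
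\end{abstract}

\subjclass[2020]{Primary: 35K08; Secondary: 28A80, 60F10.}
\keywords{Heat kernel, geodesic metric, Varadhan formula, self-similar fractal}
\maketitle
\tableofcontents

\section{Background and Motivation}

The decay of a heat kernel away from the diagonal records how a diffusion covers a long distance in a short time. On a complete manifold with non-negative Ricci curvature, the bounds of Li and Yau \cite{LY} have the rates $d(x,y)^2/((4\pm\eps)t)$, in agreement with Varadhan's formula \cite{Var}. On fractals, starting with \cite{BP}, one usually obtains sub-Gaussian bounds whose upper and lower rates agree only up to a constant factor.

Even this is delicate when the time $W(x,r)$ needed to leave a ball $B(x,r)$ depends on $x$. In that setting Chang and Liu \cite[Theorem 2.14]{CL} used resistance estimates to characterize an upper bound involving the largest scaling exponent of $W$ and, under further hypotheses, a lower bound involving the smallest one. Their main example is Barlow's rotated triangle $K_\lambda$ \cite{Bar}, equipped with a resistance form of Cao \cite{Cao} and a doubling self-similar measure. Here $W$ has one exponent $\beta_1$ coming from the corner cells and another, $\beta_4$, coming from the rotated cell. For $\beta_1\ge\beta_4$ they prove in \cite[Theorem 4.16]{CL} that
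\begin{equation}\label{intro1}
p_t(x,y)\asymp\frac{1}{V(x,W^{-1}(x,t))}\exp\bigg\{-c_\pm\Big(\frac{W(x,|x-y|)}{t}\Big)^{\frac1{\beta-1}}\bigg\}
\end{equation}
with $\beta=\beta_1$ and different constants $c_\pm$ in the two bounds. They leave the case $\beta_1<\beta_4$ open, since short chains then depend on the binary digits of $\lambda$.

On general spaces, matching bounds can be written in terms of the least number of links in a suitable chain. This is due to Grigor'yan and Telcs \cite{GT} and Murugan \cite{Mur}. For position-dependent scaling see the recent characterization by Chang \cite[Theorem 2.9]{Ch}, and the work of Baudoin discussed there. Chang also shows that the chain count takes the form in \eqref{intro1} exactly when $W(x,d(x,y))$ is comparable to a power of a geodesic metric \cite[Theorem 2.14]{Ch}. These results do not decide whether a given fractal has this property, which can fail even for post-critically finite (p.c.f.) sets \cite{HK}. Following Kigami \cite{Ki09}, Gu, Lau, Qiu and Ruan \cite{GLQR} constructed such metrics on nested fractals and generalized carpets with symmetric weights. The rotated triangles lie outside these classes. Their cells meet at points other than vertices, they have no reflection symmetry unless $\lambda=1/4$, and they are not p.c.f.\ when $\lambda$ is irrational.

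None of these estimates identifies the constant in the exponential. The closest work on that question is Kumagai's study \cite{Ku} of Varadhan-type asymptotics on some affine nested fractals; see also \cite{BAK}. On the Sierpi\'nski gasket a periodic oscillation prevents the Varadhan limit from existing.

This paper treats both questions on $K_\lambda$ for all values of the parameters. Its results are the following.
\begin{itemize}
\item \textbf{The whole range.} There are always an exponent $\beta$ and a geodesic metric $D$ with $W(x,|x-y|)\asymp D(x,y)^\beta$, and \eqref{intro1} holds with this $\beta$ (Theorem \ref{thA}).
\item \textbf{A phase transition.} There is $\chi(\lambda)>1$ such that $\beta=\beta_1$ for $\beta_4\le\chi\beta_1$, and $\beta_1<\beta<\beta_4$ otherwise. For $\lambda=1/4$ we compute $\chi$ and $\beta$ (Theorem \ref{thB}).
\item \textbf{The sharp constant.} The heat kernel satisfies two-sided bounds with the rates $(1\pm\eps)I_t(x,y)$, where $I_t$ is given by a variational formula (Theorem \ref{thC}).
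\item \textbf{Varadhan's formula.} For $\beta_4>\chi\beta_1$ and non-lattice weights, $I_t$ is a constant multiple of $(D^\beta/t)^{1/(\beta-1)}$. For some other weights the Varadhan limit does not exist (Theorem \ref{thD}).
\end{itemize}
We do not obtain a closed formula for $\beta$ when $\lambda\ne1/4$. We also do not know whether the Varadhan limit fails in every case not covered by Theorem \ref{thD}(i).

The main geometric observation is that every simple chain runs from one vertex to another inside some cell of comparable size. This lets us avoid the binary expansion of $\lambda$. We combine it with several known ideas: chain metrics built from weights \cite{Ki09,GLQR}, sub- and supermultiplicativity as in \cite{BB}, Laplace transforms of hitting times \cite{Ku,Sz}, first-entrance paths \cite{Al}, and the use of the renewal theorem on self-similar sets \cite{KL}.

\emph{Structure of the paper.} Section \ref{s2} fixes the setting and states the theorems. Section \ref{s3} constructs $D$ and studies $\beta$. Section \ref{s4} finds the sharp rate. The appendices contain the more standard analytic and probabilistic steps.

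\smallskip
{\sc Notation.} Constants $c,C>0$ may change from line to line. Unless stated otherwise, they depend only on the fractal, the form and the measure. We write $f\asymp g$ if $cf\le g\le Cf$.

\section{Terminologies and Main Estimates}\label{s2}

\subsection{Rotated triangles and scaling functions}

Let $q_1=(\frac12,\frac{\sqrt3}2)$, $q_2=(0,0)$, $q_3=(1,0)$ and $V_0=\{q_1,q_2,q_3\}$. Let $\triangle$ be the boundary of the triangle with these vertices. Fix $\lambda\in(0,1/2)$, put $\hat q_1=q_2+2\lambda(q_3-q_2)$, and define $\hat q_2,\hat q_3$ by permuting the indices cyclically. Let $F_i(x)=(x+q_i)/2$ for $i\le3$, and let $F_4$ be the similitude with
\[
F_4(q_i)=F_i(\hat q_i)=:P_i,\qquad i=1,2,3.
\]
The contraction ratios are $\rho_1=\rho_2=\rho_3=\frac12$ and $\rho_4=\frac12\sqrt{12\lambda^2-6\lambda+1}\in[\frac14,\frac12)$. The \emph{rotated triangle} $K=K_\lambda$ is the attractor of these four maps.

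For a word $w=w_1\cdots w_n$ over $\{1,2,3,4\}$ and a tuple $\theta\in(0,1)^4$, write $F_w=F_{w_1}\circ\dots\circ F_{w_n}$ and $\theta_w=\theta_{w_1}\cdots\theta_{w_n}$. The set $K_w=F_w(K)$ is a \emph{cell}, and the points of $F_w(V_0)$ are its \emph{vertices}. Let $N_4(w)$ be the number of digits $4$ in $w$. A \emph{partition} is a finite set of words containing exactly one prefix of each infinite word. For $r\in(0,1)$, the partition $\cP_\theta(r)$ consists of the shortest prefixes $w$ with $\theta_w\le r$.

The set $K$ is connected. With $m_{ij}=(q_i+q_j)/2$ we have, for distinct $i,j\le3$,
\begin{equation}\label{geo}
K_i\cap K_j=\{m_{ij}\},\quad K_i\cap K_4=\{P_i\},\quad K_i\cap\triangle\subset F_i(\triangle),\quad K_4\cap\triangle=\emptyset,\quad \triangle\subset K.
\end{equation}
The rotation by $2\pi/3$ about the centroid preserves $K$ and acts on words by permuting the digits $1,2,3$.

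Call a tuple $\psi\in(0,1)^4$ \emph{admissible} if $\psi_1=\psi_2=\psi_3$. For such a tuple set
\[
\beta_i=\frac{\log\psi_i}{\log\rho_i},\qquad \beta_*=\beta_1\wedge\beta_4,\qquad\beta^*=\beta_1\vee\beta_4.
\]
Balls $B(x,r)$ are Euclidean balls in $K$.

\begin{lemma}[{\cite[Propositions 3.1, 4.5, 4.7 and Lemma 3.5]{CL}}]\label{citeW}
For every admissible $\psi$ there is a function $W$, the \emph{scaling function} of $\psi$, such that each $W(x,\cdot)$ is an increasing homeomorphism of $[0,\infty)$, $W(x,1)=1$, $W(x,\rho_w)\asymp\psi_w$ for $x\in K_w$, and
\begin{equation}\label{scal}
c\Big(\frac Rr\Big)^{\beta_*}\le\frac{W(x,R)}{W(y,r)}\le C\Big(\frac Rr\Big)^{\beta^*}\qquad(0<r\le R,\ |x-y|\le R).
\end{equation}
Moreover, there are $L\ge1$ and $c_0>0$ such that for all $r\in(0,1)$, a ball of radius $r$ meets at most $L$ cells of $\cP_\rho(r)$, and two points at distance less than $c_0r$ are linked by at most $L$ successively intersecting cells of $\cP_\rho(r)$.
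\end{lemma}

\subsection{Dirichlet forms and known estimates}

Fix $s\in(0,1)$. By \cite[Theorem 3.6]{Cao} there are $b\in[3/5,1)$ and a rotation invariant regular resistance form $(\E,\F)$ on $K$, whose resistance metric induces the Euclidean topology, such that
\begin{equation}\label{ss}
\E(u)=\sum_{i=1}^4s_i^{-1}\E(u\circ F_i),\qquad(s_1,s_2,s_3,s_4)=(b,b,b,s).
\end{equation}
We use \eqref{ss} for all $u\in C(K)$, with $\E=\infty$ outside $\F$. For dyadic $\lambda$ this is the usual self-similarity of a p.c.f.\ form. It is equivalent to the same identity for traces on finite sets containing all $m_{ij}$ and $P_i$. It therefore passes to the limit that defines the form for other $\lambda$ \cite[Lemma 2.8 and Section 6.1]{Cao}.

Let $\mu$ be a self-similar probability measure with weights $\mu_1,\dots,\mu_4$. We assume that $\mu$ is doubling, which means $\mu_1=\mu_2=\mu_3$ \cite[Corollary 4.8]{CL}. Except in Section \ref{s3}, $W$ is the scaling function of the tuple
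\[
\psi_i=\mu_is_i .
\]
Note that $\beta_1>\log3/\log2>1$. Write $V(x,r)=\mu(B(x,r))$ and $V_t(x)=V(x,W^{-1}(x,t))$.

\begin{lemma}[{\cite[Propositions 3.10, 3.12, 4.10 and Corollary 4.13]{CL}}]\label{citeHK}
We have $V(x,\rho_w)\asymp\mu_w$ for $x\in K_w$. The form $(\E,\F)$ is a strongly local regular Dirichlet form on $L^2(K,\mu)$ with a continuous heat kernel. For $0<t<1$,
\begin{align}
p_t(x,y)&\le\frac C{V_t(x)}\exp\bigg\{-c\Big(\frac{W(x,|x-y|)}t\Big)^{\frac1{\beta^*-1}}\bigg\},\label{UE}\\
p_t(x,y)&\ge\frac c{V_t(x)}\qquad\text{if }\ W(x,|x-y|)\le ct.\label{NLE}
\end{align}
\end{lemma}

Let $(X_t,\PP_x)$ be the associated conservative diffusion and $T_A=\inf\{t\ge0:X_t\in A\}$. Points have positive capacity, so the process is defined from every starting point; see \cite{Ki12} for the potential theory of resistance forms.

\subsection{Heat kernel estimates for all parameters}

\begin{theorem}\label{thA}
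For every $\lambda$, $s$ and $\mu$ as above there exist $\beta\in[\beta_1,\beta^*]$ and a geodesic metric $D$ on $K$ such that $D(x,y)^\beta\asymp W(x,|x-y|)$ and
\begin{equation}\label{HK}
\frac{c}{V_t(x)}e^{-C\Phi_t(x,y)}\le p_t(x,y)\le\frac{C}{V_t(x)}e^{-c\Phi_t(x,y)},\qquad
\Phi_t(x,y):=\Big(\frac{D(x,y)^\beta}{t}\Big)^{\frac1{\beta-1}},
\end{equation}
for all $x,y\in K$ and $0<t<1$.
\end{theorem}

Clearly \eqref{HK} determines $\beta$. Throughout, $D$ is the metric constructed in Proposition \ref{metric}, and
\[
g_i:=\psi_i^{1/\beta}.
\]

\begin{theorem}\label{thB}
There is $\chi\in(1,\infty)$, depending only on $\lambda$, such that
\[
\beta=\beta_1\quad\text{if }\ \beta_4\le\chi\beta_1,\qquad\qquad\beta_1<\beta\le\beta_4/\chi\quad\text{if }\ \beta_4>\chi\beta_1 .
\]
It satisfies
\begin{equation}\label{chi}
\frac23\min\Big\{\lambda,\frac12-\lambda\Big\}\le\rho_4^{\,\chi}\le\frac{2\rho_4}{2\rho_4+\sqrt3}.
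\end{equation}
For $\lambda=1/4$ we have $\chi=\log6/\log4$, and $\beta$ is the unique solution of
\begin{equation}\label{quarter}
\min\Big\{2\psi_1^{1/\beta},\ 2\psi_1^{3/\beta}+(\psi_1\psi_4)^{1/\beta}+\psi_1^{1/\beta}+\psi_4^{1/\beta}\Big\}=1.
\end{equation}
\end{theorem}

In particular, the exponent in \eqref{UE} is never the right one when $\beta_1<\beta_4$. Theorem \ref{thB} is proved in Subsection \ref{ssB} and Theorem \ref{thA} in Appendix \ref{appA}.

\subsection{Heat kernel estimates with the sharp constant}

For $\alpha>0$ put
\[
L_\alpha(x,y)=-\log\EE_x\big[e^{-\alpha T_y}\big],\qquad \ell(\alpha)=L_\alpha(q_2,q_3).
\]

\begin{proposition}\label{Lam}
There is a positive continuous function $\Lambda$ on $(0,\infty)$ such that $\alpha^{-1/\beta}\Lambda(\alpha)$ is periodic in $\log\alpha$ and $\ell(\alpha)/\Lambda(\alpha)\to1$ as $\alpha\to\infty$.
\end{proposition}

Together with the geometry, this function of one variable determines the decay between any two points.

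\begin{definition}[Itineraries and the rate function]
An \emph{itinerary} $\Gamma$ from $x$ to $y$ is a finite sequence $x=x_0,\dots,x_n=y$ in which some steps $(x_{k-1},x_k)$ carry a \emph{label}, namely a word $w$ such that $x_{k-1},x_k$ are distinct vertices of $K_w$. The other steps are \emph{gaps}, and $\gap(\Gamma)$ is the sum of $D(x_{k-1},x_k)$ over the gaps. Summing over the labelled steps, set
\[
|\Gamma|=\sum g_w,\qquad\Lambda_\Gamma(\alpha)=\sum\Lambda(\psi_w\alpha),\qquad S_\Gamma(t)=\sup_{\alpha>0}\big(\Lambda_\Gamma(\alpha)-\alpha t\big).
\]
Define $I_t(x,x)=0$ and, for $x\ne y$,
\[
I_t(x,y)=\lim_{\eta\downarrow0}\ \inf\big\{S_\Gamma(t):\ \Gamma\text{ goes from $x$ to $y$},\ \gap(\Gamma)\le\eta D(x,y)\big\}.
\]
\end{definition}

\begin{theorem}\label{thC}
For every $\lambda$, $s$ and $\mu$ as above we have $I_t\asymp\Phi_t$. For each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{sharp}
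\frac{C_\eps^{-1}}{V_t(x)}e^{-(1+\eps)I_t(x,y)}\le p_t(x,y)\le\frac{C_\eps}{V_t(x)}e^{-(1-\eps)I_t(x,y)}
\end{equation}
for all $x,y\in K$ and $0<t<1$.
\end{theorem}

\begin{theorem}\label{thD}
\begin{enumerate}
\item[(i)] Suppose that $\beta_4>\chi\beta_1$ and that $\log\psi_4/\log\psi_1$ is irrational. Then $I_t=\kappa\Phi_t$ for a constant $\kappa>0$. In particular, uniformly in $x,y\in K$,
\[
\lim_{t\downarrow0}t^{\frac1{\beta-1}}\log p_t(x,y)=-\kappa\,D(x,y)^{\frac\beta{\beta-1}} .
\]
\item[(ii)] Let $\lambda=1/4$ and $s\in(0,1)$. If $\mu_1$ is small enough, then $t^{1/(\beta-1)}\log p_t(q_2,q_3)$ has no limit as $t\downarrow0$.
\end{enumerate}
\end{theorem}

For any $\lambda$ and $s$, part (i) applies to all sufficiently small $\mu_4$ outside a countable set. Indeed, $\log\psi_4/\log\psi_1$ is strictly monotone in $\mu_4$ and tends to infinity as $\mu_4\to0$. The last three statements are proved in Section \ref{s4}.

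\section{Constructing Geodesic Metrics via Coefficients}\label{s3}

In this section $\psi$ is any admissible tuple, $W$ is its scaling function, and $\delta(x,y)=W(x,|x-y|)$.

\begin{proposition}[Construction of the metric]\label{metric}
There exist $\beta\in(0,\beta^*]$ and a rotation invariant geodesic metric $D$ on $K$ with the following properties, where $g_i=\psi_i^{1/\beta}$.
\begin{enumerate}
\item[(i)] $D(x,y)^\beta\asymp\delta(x,y)$, and $D(q_i,q_j)=1$ for $i\neq j$.
\item[(ii)] $D(F_wx,F_wy)\le g_wD(x,y)$, and $F_w$ multiplies the length of every arc by $g_w$.
\item[(iii)] There is $c_2\in(0,1)$ such that every geodesic segment of length $l>0$ has a subsegment which lies in a cell $K_w\ne K$, joins two vertices of $K_w$, and has length $g_w\ge c_2l$.
\end{enumerate}
\end{proposition}

\subsection{Preliminaries: chains and crossings}

Two words are \emph{incomparable} if neither is a prefix of the other. Let $\partial_w$ be the set of points of $K_w$ that lie in some $K_v$ with $v,w$ incomparable. The set $K_w\setminus\partial_w$ is open in $K$.

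\begin{lemma}\label{cells}
\begin{enumerate}
\item Let $v,w$ be incomparable and $x\in K_v\cap K_w$. Then $K_v\cap K_w=\{x\}$ and $|N_4(v)-N_4(w)|\le1$. If $x$ is not a vertex of $K_v$, then it is a vertex of $K_w$ and $N_4(w)=N_4(v)+1$.
\item We have $\#\partial_w\le6$, and each point lies in at most three cells of a partition.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $v=\tau iv'$ and $w=\tau jw'$ with $i\ne j$. By \eqref{geo}, $x$ is the only point of $K_{\tau i}\cap K_{\tau j}$. It lies in $F_{\tau i}(\triangle)\cap F_{\tau j}(\triangle)$, so $v'$ and $w'$ contain no digit $4$. A vertex of a cell is a vertex of every subcell containing it. Hence, if $x$ is not a vertex of $K_v$, it is not a vertex of $K_{\tau i}$. This forces $i\le3$ and $j=4$, and then $x$ is a vertex of $K_{\tau4}$ and of $K_w$.

(2) By \eqref{geo} and induction on $|w|$, the set $\partial_w$ consists of vertices and at most one further point on each side of $F_w(\triangle)$. A point of $V_0$ has one address and a point of $\triangle$ has at most two. So each $m_{ij}$ and $P_i$, and therefore each point of $K$, has at most three.
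\end{proof}

A \emph{chain} with $n$ steps from $x$ to $y$ consists of points $x=z_0,\dots,z_n=y$ and words $w^1,\dots,w^n$ with $z_{k-1},z_k\in K_{w^k}$. Its \emph{mesh} is $\max_k\psi_{w^k}$. It is \emph{simple} if the $z_k$ are distinct; erasing loops makes any chain simple. By Lemma \ref{citeW},
\begin{equation}\label{link}
\text{any $x\ne y$ are joined by a chain with at most $L$ steps and mesh at most $C\delta(x,y)$.}
\end{equation}
A \emph{crossing} of $K_v$ is a block of consecutive steps whose words all have the prefix $v$ and whose endpoints are distinct vertices of $K_v$. If every word of a chain has a prefix in a given partition, the maximal blocks with a common such prefix are called \emph{runs}.

\begin{lemma}[Crossing lemma]\label{cross}
There is $c_1\in(0,1)$ such that every simple chain from $x$ to $y\ne x$ with mesh at most $c_1\delta(x,y)$ contains a crossing of a cell $K_v\ne K$ with $\psi_v\ge c_1\delta(x,y)$.
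\end{lemma}

\begin{proof}
Fix $n\ge 1$ with $2^n>(6L+1)(2n+3)$. Put $r=|x-y|/2$ and stop the chain at its first point outside $B(x,r)$. All the remaining cells meet $B(x,r)$. If $c_1$ is small, \eqref{scal} shows that their diameters are at most $4^{-n-1}r$. So each of their words has a prefix $uw$ with $u\in\cP_\rho(r)$ and $|w|=n$.

Consider first the runs for $\cP_\rho(r)$. Consecutive runs meet in one of the sets $\partial_u$, at most $L$ words $u$ occur, and the chain is simple. Hence there are at most $6L+1$ runs. One of them, lying in $K_u$ say, has endpoints at distance at least $r/(6L+1)$. Split it into runs $R_1,\dots,R_N$ according to the prefixes $v^j$ of length $|u|+n$. These cells have diameter at most $2^{-n}r$, so $N>2n+3$.

Suppose that no $R_j$ is a crossing of $K_{v^j}$. Let $y_j$ be the common endpoint of $R_j$ and $R_{j+1}$, and take $j=\lfloor N/2\rfloor$. By Lemma \ref{cells}, $y_j$ is a vertex of $K_{v^j}$ or of $K_{v^{j+1}}$. In the second case $y_{j+1}$ is not a vertex of $K_{v^{j+1}}$. It is then a vertex of $K_{v^{j+2}}$, and $N_4(v^{j+2})=N_4(v^{j+1})+1$. This argument repeats up to the last run and gives $N-j-1\le n$. In the first case we argue backwards and get $j-1\le n$. Both contradict $N>2n+3$.

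Thus some $R_j$ is a crossing. Finally $\psi_{v^j}\asymp\psi_u\asymp\delta(x,y)$, so it remains to decrease $c_1$.
\end{proof}

\subsection{Proof of Proposition \ref{metric}}

\begin{proof}
Let $N_\eps(x,y)$ be the least number of steps in a chain from $x$ to $y$ with mesh at most $\eps$. Put
\[
A(\eps)=N_\eps(q_2,q_3),\qquad M(\eps)=\max_{x,y}N_\eps(x,y)<\infty .
\]
By symmetry, any two points of $V_0$ give the same $A$. Since $\rho_w\le\psi_w^{1/\beta^*}$, we have $A(\eps)\ge\eps^{-1/\beta^*}$. Also $N_\eps(F_wx,F_wy)\le N_{\eps/\psi_w}(x,y)$. Refining each step of a chain therefore gives
\begin{equation}\label{sub}
M(\eps\eps')\le M(\eps)M(\eps'),\qquad A(\eps\eps')\le A(\eps)M(\eps').
\end{equation}

\textbf{Step 1. Supermultiplicativity.} We claim that
\begin{equation}\label{super}
A(\eps\eps')\ge cA(\eps)A(\eps')\qquad(0<\eps,\eps'\le1).
\end{equation}
We may assume $\eps'\le c_1$, since otherwise $A(\eps')$ is bounded. Take a simple chain realizing $A(\eps\eps')$. Cut it into $k$ successive blocks, ending a block that starts at $z$ at its first point $z'$ with $\delta(z,z')\ge\eps$. The last block may be incomplete. By \eqref{link} we have $A(C\eps)\le(L+1)k$, so $A(\eps)\le C'k$ by \eqref{sub}. This settles the case $k=1$.

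Each complete block contains a crossing of some $K_v$ with $\psi_v\ge c_1\eps$. Applying $F_v^{-1}$ shows that this crossing has at least $A(\eps'/c_1)\ge cA(\eps')$ steps. Hence $A(\eps\eps')\ge c(k-1)A(\eps')$, which proves \eqref{super}.

\textbf{Step 2. Comparison of $M$ and $A$.} By \eqref{super},
\begin{equation}\label{geom}
A(\eps/h)\le CA(\eps)/A(h)\le Ch^{1/\beta^*}A(\eps)\qquad(\eps\le h\le1).
\end{equation}
A point $x\in\triangle$ lies in a nested sequence of cells whose words contain no digit $4$. Consecutive cells of this sequence share a vertex. Passing through these vertices, we get
\[
N_\eps(q_i,x)\le1+\sum_{k\ge0:\ \psi_1^k>\eps}A(\eps/\psi_1^k)\le CA(\eps).
\]
Every vertex $z$ of a first level cell lies in $F_j(\triangle)$ for some $j\le3$, and $F_j(q_j)=q_j$. It follows that $N_\eps(q_1,z)\le CA(\eps)$. Now let $x\in K$ be arbitrary, and let $\omega|k$ be the prefixes of one of its addresses. Passing through the points $F_{\omega|k}(q_1)$ and using \eqref{geom} again, we get
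\[
N_\eps(q_1,x)\le1+C\sum_{k\ge0:\ \psi_{\omega|k}>\eps}A(\eps/\psi_{\omega|k})\le C'A(\eps).
\]
Thus $M\asymp A$.

\textbf{Step 3. The exponent.} By \eqref{sub} and Fekete's lemma, the limit
\begin{equation}\label{defbeta}
\frac1\beta:=\lim_{\eps\downarrow0}\frac{\log M(\eps)}{\log(1/\eps)}\in\Big[\frac1{\beta^*},\infty\Big)
\end{equation}
exists. We have shown that $(cM(\eps))^n\le M(\eps^n)\le M(\eps)^n$. Taking $n$th roots and letting $n\to\infty$ gives $A(\eps)\asymp M(\eps)\asymp\eps^{-1/\beta}$ for $\eps\le1$. By \eqref{link} and Lemma \ref{cross}, it follows that
\begin{equation}\label{count}
N_\eps(x,y)\asymp\big(\delta(x,y)/\eps\big)^{1/\beta}\qquad(0<\eps\le c_1\delta(x,y)).
\end{equation}

\textbf{Step 4. The metric.} Let $d_n(x,y)$ be the infimum of $\sum_kg_{w^k}$ over chains from $x$ to $y$ whose words have length at least $n$. These pseudometrics increase to a limit $d$. By \eqref{count}, $d\le C\delta^{1/\beta}$. Conversely, for any chain from $x$ to $y$ and all small $\eps$,
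\[
N_\eps(x,y)\le\sum_kM(\eps/\psi_{w^k})\le C\eps^{-1/\beta}\sum_kg_{w^k}.
\]
So $d_0\ge c\delta^{1/\beta}$. Hence $D:=d/d(q_2,q_3)$ is a rotation invariant metric satisfying (i), and it induces the Euclidean topology.

Nearly optimal chains provide points $y_n$ with $d_n(x,y_n)\vee d_n(y_n,y)\le\frac12d(x,y)+o(1)$. Let $z$ be a limit point of $(y_n)$. Since $d_m\le d_n\le d$ for $m\le n$, we get $d_m(x,z)\vee d_m(z,y)\le\frac12d(x,y)$ for every $m$. So midpoints exist, and the compact space $(K,D)$ is geodesic.

\textbf{Step 5. Self-similarity.} Applying $F_w$ to chains gives the inequality in (ii). Let $x$ range over a compact subset of $K_w\setminus\partial_w$, and let $y$ be close enough to $x$. Since $d_0\asymp d$, all points of a nearly optimal chain for $d_n(x,y)$ lie in $K_w\setminus\partial_w$. For $n\ge|w|$ all its words then have the prefix $w$. Hence $D(x,y)=g_wD(F_w^{-1}x,F_w^{-1}y)$. An arc meets $\partial_w$ finitely often, so (ii) follows.

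Finally, cut a geodesic segment of length $l$ at the points of $\bigcup_{|w|=n}\partial_w$. Each piece lies in a cell of level $n$, so we obtain a simple chain whose mesh is small for large $n$. Lemma \ref{cross} gives a subsegment in some $K_w\ne K$ that joins two vertices, with $g_w\ge c_2l$. By (ii), its length is at least $g_w$ and its endpoints are at distance at most $g_w$. This proves (iii).
\end{proof}

\subsection{The value of the exponent}\label{ssB}

\begin{proof}[Proof of Theorem \ref{thB}]
\textbf{Step 1. An equation for the weights.} Let $\zeta=D(q_i,\hat q_i)$, which does not depend on $i$. We claim that
\begin{equation}\label{crit}
\min\{2g_1,\ 2g_1\zeta+g_4\}=1 .
\end{equation}
The routes $q_2,m_{23},q_3$ and $q_2,P_2,P_3,q_3$ show that both terms are at least $1$. Conversely, take a geodesic from $q_2$ to $q_3$. Its maximal initial segment in $K_2$ either ends at a vertex of $K_2$ and has length at least $g_1$, or ends at $P_2$ and has length at least $g_1\zeta$. In the second case the geodesic also joins two vertices of $K_4$ inside $K_4$. The same alternative holds for the final segment in $K_3$. So
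\[
1\ge\min\{2g_1,\ g_1+g_1\zeta+g_4,\ 2g_1\zeta+g_4\}.
\]
The middle term exceeds the average of the other two, and \eqref{crit} follows. In particular $g_1\ge1/2$, that is, $\beta\ge\beta_1$.

\textbf{Step 2. The threshold.} Let $\beta(a)\ge1$ be the exponent of the tuple $(\frac12,\frac12,\frac12,a)$. By \eqref{defbeta}, raising a tuple to a power $p>0$ multiplies its exponent by $p$, and decreasing its entries cannot decrease its exponent. Hence $\beta=\beta_1\,\beta(\rho_4^{\beta_4/\beta_1})$ and
\begin{equation}\label{mono}
\beta(a)\le\beta(a')\le\frac{\log a'}{\log a}\,\beta(a)\qquad(0<a'<a<1).
\end{equation}
So $\beta(\cdot)$ is continuous and non-increasing. Put $a_*=\inf\{a:\beta(a)=1\}$. Steps 3 and 4 show that $a_*$ lies between the two bounds in \eqref{chi}. In particular $0<a_*<\rho_4$, because $\rho_4\ge1/4$. Define $\chi$ by $\rho_4^\chi=a_*$. The first assertion of the theorem then follows from \eqref{mono} with $a=a_*$.

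\textbf{Step 3. Upper bound for $a_*$.} Let $\gamma=2/(2\rho_4+\sqrt3)<1$, $a=\gamma\rho_4$ and $\psi=(\frac12,\frac12,\frac12,a)$. We claim that a chain between $x,y\in\triangle$ has weight $\sum_k\psi_{w^k}\ge\gamma|x-y|$, and weight at least $1$ if $x,y$ are distinct points of $V_0$. This gives $A(\eps)\ge1/\eps$, so $\beta(a)=1$.

We use induction on the largest word length. The claim is clear if the empty word occurs. Otherwise make the chain simple and split it into runs by first digits. A run in $K_i$, $i\le3$, joins points of $F_i(\triangle)$. A run in $K_4$ joins two vertices, so it has weight at least $a=\gamma\rho_4$. By the induction hypothesis, each run thus has weight at least $\gamma$ times the distance between its endpoints. This proves the first bound.

For a chain from $q_2$ to $q_3$, the first run either has weight at least $1/2$, or ends at $P_2$, has weight at least $\gamma\sqrt3/4$ and is adjacent to a run in $K_4$. The same holds for the last run. Since $\gamma\sqrt3/2+a=1$, the total weight is at least $1$.

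\textbf{Step 4. Lower bound for $a_*$.} A reflection maps $K_\lambda$ to $K_{1/2-\lambda}$, so we may assume $\lambda\le1/4$. Choose $k\ge1$ with $2^{-k-1}<2\lambda\le2^{-k}$. Suppose $\beta(a)=1$. Then $g_1=\frac12$, $g_4=a$, and $D(x,y)\le|x-y|$ when $x,y$ lie on the same side of $\triangle$.

Let $v$ consist of $k-1$ digits $2$. Travel from $q_1$ to $\hat q_1$ through $F_v(q_1)$, $F_v(P_1)$, $F_v(P_2)$ and $F_v(m_{23})$. This gives
\[
\zeta\le(1-2^{1-k})+2^{1-k}\big(\tfrac12\zeta+a+\lambda\big)+(2^{-k}-2\lambda),
\]
that is, $(2^k-1)(\zeta-1+2\lambda)\le2a$. By \eqref{crit} we have $\zeta-1\ge-a$. Therefore $a\ge2\lambda\frac{2^k-1}{2^k+1}\ge\frac23\lambda$.

\textbf{Step 5. The case $\lambda=1/4$.} Now $\hat q_1=m_{23}$, and $D$ is also invariant under reflections. Put $\zeta'=D(q_2,m_{23})$, so that $\zeta+\zeta'\ge1$. By Proposition \ref{metric}(ii), distances between the nine points $q_i,m_{ij},P_i$ are the distances in a weighted graph. Its edges have weight $g_1$ between vertices of $K_i$ for $i\le3$, weight $g_1\zeta$ between $q_i$ and $P_i$, weight $g_1\zeta'$ between $m_{ij}$ and $P_i$, and weight $g_4$ between $P_i$ and $P_j$. Looking at the first and last edges of a path from $q_2$ to $m_{23}$, we find $\zeta'=\min\{g_1,g_1(\zeta+\zeta')\}=g_1$.

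Suppose $g_1>1/2$. Then $2g_1\zeta+g_4=1$, and so $\zeta<1$. A path from $q_1$ to $m_{23}$ with no edge in $K_4$ has length at least $2g_1>\zeta$. Hence $q_1,P_1,P_2,m_{23}$ is a shortest path, and $\zeta=g_1\zeta+g_4+g_1^2$. Eliminating $\zeta$ gives
\[
2g_1^3+g_1g_4+g_1+g_4=1 .
\]
If $g_1=1/2$, then $g_4\ge1/6$ by Step 4, so the left side is at least $1$. Thus \eqref{quarter} holds in both cases. Its left side is strictly increasing in $\beta$. This gives uniqueness and shows that $a_*=1/6$.
\end{proof}

\section{Sharp Off-Diagonal Decay on Rotated Triangles}\label{s4}

We return to the tuple $\psi_i=\mu_is_i$.

\subsection{Passage times through cells}

Let $\E_\alpha(u)=\E(u)+\alpha\int u^2d\mu$ and $G_\alpha=\int_0^\infty e^{-\alpha t}p_t\,dt$. Recall that
\begin{equation}\label{LG}
e^{-L_\alpha(x,y)}=G_\alpha(x,y)/G_\alpha(y,y).
\end{equation}
By symmetry, $L_\alpha(q_i,q_j)=\ell(\alpha)$ for all $i\ne j$. The strong Markov property gives the triangle inequality $L_\alpha(x,z)\le L_\alpha(x,y)+L_\alpha(y,z)$. As a function of $\alpha$, $L_\alpha(x,y)$ is non-negative, non-decreasing and concave. The following rough bounds are proved in Appendix \ref{appA}.

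\begin{lemma}\label{rough}
We have $G_\alpha(x,x)\asymp(\alpha V_{1/\alpha}(x))^{-1}$ for $\alpha>1$. For all $\alpha>0$,
\begin{equation}\label{Lrough}
c\alpha^{1/\beta}D(x,y)-C\le L_\alpha(x,y)\le C\big(1+\alpha^{1/\beta}D(x,y)\big).
\end{equation}
\end{lemma}

To compare $L_\alpha$ at different scales without losing a constant factor, we use traces on finite sets $J\subset K$. For $z\in J$, the function $u_z=\EE_\cdot[e^{-\alpha T_J};X_{T_J}=z]$ minimizes $\E_\alpha$ among the functions equal to $1_{\{z\}}$ on $J$ \cite[Theorem 4.3.1]{FOT}. Put $Q(z,z')=Q^J_\alpha(z,z')=\E_\alpha(u_z,u_{z'})$. Applying the same fact to $J'=J\setminus\{z\}$ and minimizing over the value at $z$, we obtain
\begin{equation}\label{pi}
\pi(z,z'):=\EE_z\big[e^{-\alpha T_{J'}};X_{T_{J'}}=z'\big]=-\frac{Q(z,z')}{Q(z,z)}\qquad(z'\in J').
\end{equation}
Set $\pi(z,z)=0$. For $z\ne z'$ in $J$ define
\begin{align*}
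\omega(z,z')&=\EE_z\big[e^{-\alpha T_{z'}};\ z\text{ is the last point of $J$ visited before }T_{z'}\big],\\
\capa_\alpha(z,z')&=\min\{\E_\alpha(u):u(z)=1,\ u(z')=0\}.
\end{align*}
Decomposing according to the successive visits to $J$ gives
\begin{equation}\label{omega}
\omega(z,z')=\sum_{n\ge0}\big(\pi|_{J\setminus\{z'\}}\big)^n(z,z)\,\pi(z,z')
=-Q(z,z')\big(Q|_{J\setminus\{z'\}}\big)^{-1}(z,z)=\frac{-Q(z,z')}{\capa_\alpha(z,z')}.
\end{equation}

Let $x\ne y$ lie in $J$, and start the process at $x$. To each point $z'\ne x$ of $J$ assign the last point of $J$ visited before $T_{z'}$. Following these assignments back from $y$ produces a random sequence $\mathbf z=(z_0,\dots,z_N)$ of distinct points from $x$ to $y$. Let $\Omega_{\mathbf z}$ be the event that a given sequence occurs. On this event $T_{z_0}<\dots<T_{z_N}$, so the strong Markov property yields
\begin{equation}\label{expand}
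\EE_x\big[e^{-\alpha T_y};\Omega_{\mathbf z}\big]\le\prod_{k=1}^N\omega(z_{k-1},z_k).
\end{equation}

Now let $\cP$ be a partition with $\partial_w\subset J$ for all $w\in\cP$. Use a superscript $w$ for the quantities $Q,\omega,\capa$ formed with the parameter $\psi_w\alpha$ and the set $F_w^{-1}(J\cap K_w)$, and transported to $K_w$. Similarly put
\[
L^w_\alpha(z,z')=L_{\psi_w\alpha}(F_w^{-1}z,F_w^{-1}z').
\]
By \eqref{ss}, $\E_\alpha(u)=\sum_{w\in\cP}s_w^{-1}\E_{\psi_w\alpha}(u\circ F_w)$. Hence
\begin{equation}\label{Qsum}
Q=\sum_{w\in\cP}s_w^{-1}Q^w,\qquad\text{and}\qquad\capa_\alpha\ge s_w^{-1}\capa^w\ \text{ on }J\cap K_w .
\end{equation}
Two distinct points lie together in at most one cell of $\cP$. If there is no such cell, then $\omega(z,z')=0$. If $z,z'\in K_w$, then \eqref{omega} and \eqref{Qsum} give
\begin{equation}\label{compare}
\omega(z,z')=\omega^w(z,z')\,\frac{\capa^w(z,z')}{s_w\capa_\alpha(z,z')}\le\omega^w(z,z')\le e^{-L_\alpha^w(z,z')} .
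\end{equation}
In the other direction only a logarithm is lost.

\begin{lemma}\label{glue}
For every word $w$, all $x,y\in K$ and all $\alpha>0$,
\[
L_\alpha(F_wx,F_wy)\le L_{\psi_w\alpha}(x,y)+C\log(2+\psi_w\alpha).
\]
\end{lemma}

\begin{proof}
For $\psi_w\alpha\le1$ this follows from \eqref{Lrough}. Let $\psi_w\alpha>1$ and $x\ne y$. Take the partition into words of length $|w|$, and $J=\{F_wx,F_wy\}\cup\bigcup_{|v|=|w|}\partial_v$. We claim that
\begin{equation}\label{rev}
e^{-L_\alpha(z,z')}\ge c\,(\psi_w\alpha)^{-1}\omega^w(z,z')\qquad\text{for distinct }z,z'\in J\cap K_w.
\end{equation}
This is clear if $L_\alpha(z,z')\le1$. Otherwise, by \eqref{LG} and Lemmas \ref{rough} and \ref{citeHK},
\[
\frac1{\capa_\alpha(z,z')}=G_\alpha(z,z)-\frac{G_\alpha(z,z')^2}{G_\alpha(z',z')}\ge(1-e^{-1})G_\alpha(z,z)\ge\frac c{\alpha\mu_w}.
\]
Also $\capa^w\ge c$, because the resistance metric is bounded. Since $e^{-L_\alpha}\ge\omega$, the identity in \eqref{compare} gives \eqref{rev}.

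The set $J\cap K_w$ has at most eight points. Apply \eqref{expand} to its preimage under $F_w$, with the parameter $\psi_w\alpha$. We find a sequence from $F_wx$ to $F_wy$ with at most seven steps and $\prod_k\omega^w(z_{k-1},z_k)\ge ce^{-L_{\psi_w\alpha}(x,y)}$. Now use \eqref{rev} and the triangle inequality.
\end{proof}

\subsection{A renewal inequality}\label{ssR}

Given a geodesic segment, choose a subsegment as in Proposition \ref{metric}(iii). Repeat this in each remaining segment, and so on. After each round we have an itinerary whose labelled steps are the chosen subsegments. Each round multiplies the total gap by at most $1-c_2$ and at most doubles the number of gaps. So any $x\ne y$ are joined by itineraries with
\begin{equation}\label{fill}
|\Gamma|+\gap(\Gamma)=D(x,y)\quad\text{and arbitrarily small }\gap(\Gamma).
\end{equation}

We fix such a sequence $\Gamma_1,\Gamma_2,\dots$ from $q_2$ to $q_3$. When $\beta>\beta_1$ we make the first round in a special way. By \eqref{crit}, there is then a geodesic that follows $F_2(\gamma)$, where $\gamma$ is a geodesic from $q_2$ to $\hat q_2$, and continues inside $K_4$ from $P_2$ to $P_3$. Since $\hat q_2\notin K_2\cup K_4$, the arc $\gamma$ joins two vertices of $K_2$ inside $K_2$, or two vertices of $K_4$ inside $K_4$. So we may arrange that
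\begin{equation}\label{labels}
\text{if $\beta>\beta_1$, then $\Gamma_1$ has the label $4$ and one of the labels $22$, $24$.}
\end{equation}
In all cases $\Gamma_k$ has at most $C2^k$ steps, and $\gap(\Gamma_k)\le(1-c_2)^{k-1}$. Let $\mathcal W$ be the list of all labels, with multiplicity. Then $\sum_{w\in\mathcal W}g_w=1$. H\"older's inequality, applied to each round, shows that $\sum_{w\in\mathcal W}g_w^{1-\eta}<\infty$ for small $\eta>0$. So the probability measure $\nu$ on $(0,\infty)$ that places mass $g_w$ at $\log(1/g_w)$, for each $w\in\mathcal W$, has a finite mean.

\begin{proof}[Proof of Proposition \ref{Lam}]
Put $f(u)=e^{-u}\ell(e^{\beta u})$. By \eqref{Lrough}, $f$ is bounded on $[0,\infty)$ and $\liminf_{u\to\infty}f(u)>0$. Since $\ell(\alpha)\le\alpha\EE_{q_2}T_{q_3}\le C\alpha$, we also have $f(u)\le Ce^{(\beta-1)u}$. Concavity gives $0\le\alpha\ell'(\alpha)\le\ell(\alpha)$, so $f$ is Lipschitz.

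Apply the triangle inequality along $\Gamma_k$. Use Lemma \ref{glue} on the labelled steps and \eqref{Lrough} on the gaps. This gives
\[
\ell(\alpha)\le\sum_{w\in\mathcal W}\ell(\psi_w\alpha)+C2^k\log(2+\alpha)+C(1-c_2)^k\alpha^{1/\beta}.
\]
For $u\ge0$ take $\alpha=e^{\beta u}$ and $k=\lfloor u\rfloor+1$. Together with the bound on $f$ for $u<0$, this shows that
\[
\phi(u):=f(u)-(f*\nu)(u)\le Ce^{-c|u|}\qquad(u\in\mathbb R).
\]
On the other hand, $|\int_{-R}^R\phi|\le\|f\|_\infty\int\tau\,d\nu(\tau)$ for every $R$. Hence the negative part of $\phi$ is integrable too, and $\phi\in L^1(\mathbb R)$.

Let $f_h$ and $\phi_h$ be the convolutions of $f$ and $\phi$ with $h^{-1}1_{[0,h]}$. Then $\phi_h$ is continuous and $\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|\phi_h|<\infty$, so $\phi_h$ is directly Riemann integrable. Since $f_h$ is bounded and vanishes at $-\infty$, iterating $f_h=\phi_h+f_h*\nu$ gives $f_h=\phi_h*\sum_{n\ge0}\nu^{*n}$.

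We apply the key renewal theorem \cite[Chapter XI]{Fe}. If $\nu$ is non-arithmetic, then $f_h(u)$ converges as $u\to\infty$. If $\nu$ is arithmetic with span $\tau$, then $f_h(u+n\tau)$ converges as $n\to\infty$ for every $u$. Since $f$ is Lipschitz, $f_h\to f$ uniformly as $h\to0$, so the same statements hold for $f$, locally uniformly in $u$.

Thus $f-f_\infty\to0$ at $+\infty$ for a positive Lipschitz function $f_\infty$, which is constant in the first case and $\tau$-periodic in the second. Set $\Lambda(\alpha)=\alpha^{1/\beta}f_\infty(\beta^{-1}\log\alpha)$.
\end{proof}

The proof also shows that, for all $\alpha>0$ and $\eta>0$,
\begin{equation}\label{Lprop}
\Lambda(\alpha)\asymp\alpha^{1/\beta},\qquad|\ell(\alpha)-\Lambda(\alpha)|\le\eta\Lambda(\alpha)+C_\eta,\qquad\Lambda(\psi_w\alpha)=g_w\Lambda(\alpha)\quad(w\in\mathcal W).
\end{equation}

\subsection{Short passage times and heat kernel estimates}

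We first record three properties of $S_\Gamma$. Since $\Lambda_\Gamma(\alpha)\asymp|\Gamma|\alpha^{1/\beta}$, we have $S_\Gamma(t)\asymp(|\Gamma|^\beta/t)^{1/(\beta-1)}$. Every itinerary satisfies $|\Gamma|+\gap(\Gamma)\ge D(x,y)$, so \eqref{fill} gives $I_t\asymp\Phi_t$. Next, for $|a|,|a'|\le1/2$,
\begin{equation}\label{pert}
\sup_{\alpha>0}\big((1+a)\Lambda_\Gamma(\alpha)-(1+a')\alpha t\big)=\big(1+O(|a|+|a'|)\big)S_\Gamma(t).
\end{equation}
Indeed, the expression under the supremum is negative unless both $\alpha t$ and $\Lambda_\Gamma(\alpha)$ are at most $CS_\Gamma(t)$. Finally, fix $w\in\mathcal W$ and put $g=g_w$ and $\sigma=g^{\beta-1}<1$. Replacing $\alpha$ by $\alpha/\psi_w$ and using \eqref{Lprop}, we get
\begin{equation}\label{Sscal}
S_\Gamma(\sigma t)=g^{-1}S_\Gamma(t).
\end{equation}

Write $\Theta_t(x,y)=-\log\PP_x(T_y\le t)$. Lemma \ref{cramer} with one variable and \eqref{Lrough} give
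\begin{equation}\label{Trough}
\Theta_t(x,y)\le C(1+\Phi_t(x,y))\qquad(t>0).
\end{equation}
In the next two lemmas $x\ne y$, the number $\eta>0$ is small, and $C$ does not depend on $\eta$.

\begin{lemma}\label{lowP}
If $\Gamma$ goes from $x$ to $y$, has at most $n$ steps and satisfies $\gap(\Gamma)\le\eta D(x,y)$, then
\[
\Theta_t(x,y)\le(1+C\sqrt\eta)S_\Gamma(t)+C_{n,\eta}\qquad(t>0).
\]
\end{lemma}

\begin{proof}
Note that $D(x,y)\le2|\Gamma|$. Replace each step with a label $w$ by the image under $F_w$ of $\Gamma_k$, rotated and reversed as needed. By \eqref{Lprop}, this increases neither $\Lambda_\Gamma$ nor $|\Gamma|$. It adds at most $(1-c_2)^{k-1}|\Gamma|$ to the gap, and multiplies the largest $g_w$ by at most $g_1\vee g_4$. Do this $j$ times, choosing first $j$ and then $k$ so that $(g_1\vee g_4)^j\le\eta$ and $j(1-c_2)^{k-1}\le\eta$.

We obtain an itinerary $\Gamma'=(x_0,\dots,x_{n'})$ with $n'\le C_{n,\eta}$, $\Lambda_{\Gamma'}\le\Lambda_\Gamma$ and $\gap(\Gamma')\le3\eta|\Gamma|$. The numbers $D_i=D(x_{i-1},x_i)$ satisfy $D_i\le3\eta|\Gamma|$ and $\sum_iD_i\le3|\Gamma|$.

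The successive passage times from $x_{i-1}$ to $x_i$ are independent, and their sum is at least $T_y$. Put $L_i(\alpha)=L_\alpha(x_{i-1},x_i)$. For a step with label $w$, Lemma \ref{glue} and \eqref{Lprop} give $L_i(\alpha)\le(1+2\eta)\Lambda(\psi_w\alpha)+C_\eta$. Using also \eqref{Lrough}, we get
\begin{align*}
\sum_iL_i(\alpha)&\le(1+C\eta)\Lambda_\Gamma(\alpha)+C_{n,\eta},\\
\Big(\sum_i(1+L_i(\alpha))^2\Big)^{1/2}&\le C\sqrt{n'}+C\alpha^{1/\beta}\Big(\sum_iD_i^2\Big)^{1/2}\le C\sqrt\eta\,\Lambda_\Gamma(\alpha)+C_{n,\eta}.
\end{align*}
The result follows from Lemma \ref{cramer} and \eqref{pert}.
\end{proof}

\begin{lemma}\label{upP}
There are $n_\eta$ and $R_\eta$ with the following property. If $\Phi_t(x,y)\ge R_\eta$, then some itinerary $\Gamma$ from $x$ to $y$, with at most $n_\eta$ steps and $\gap(\Gamma)\le\eta D(x,y)$, satisfies
\[
\Theta_t(x,y)\ge(1-C\eta)S_\Gamma(t)-C_\eta .
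\]
\end{lemma}

\begin{proof}
Write $r=D(x,y)$ and $\Phi=\Phi_t(x,y)\ge1$. Let $h>0$ be small; it will be chosen in terms of $\eta$. Take $\cP=\cP_\psi((hr)^\beta)$ and $J=\{x,y\}\cup\bigcup_{w\in\cP}\partial_w$. A sequence $\mathbf z$ with $\PP_x(\Omega_{\mathbf z})>0$ is a simple chain with words $w^1,\dots,w^N\in\cP$. By \eqref{expand} and \eqref{compare}, for every $\alpha>0$,
\begin{equation}\label{cheb}
\PP_x(T_y\le t,\ \Omega_{\mathbf z})\le e^{\alpha t-L_{\mathbf z}(\alpha)},\qquad L_{\mathbf z}(\alpha):=\sum_{k=1}^NL_\alpha^{w^k}(z_{k-1},z_k).
\end{equation}

\textbf{Step 1. Long chains are negligible.} By Lemma \ref{cells}, there are at most $21^N$ such chains with $N$ steps. Put $\len(\mathbf z)=\sum_kD(z_{k-1},z_k)\ge r$. A cell of $\cP$ that meets a $D$-ball of radius $hr$ has $D$-diameter at most $Chr$ and measure comparable to that of the ball. By doubling, such a ball contains a bounded number of points of $J$. As the $z_k$ are distinct,
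\begin{equation}\label{Nlen}
N\le C\len(\mathbf z)/(hr).
\end{equation}
By \eqref{Lrough} and Proposition \ref{metric}(ii), $L_{\mathbf z}(\alpha)\ge c\alpha^{1/\beta}\len(\mathbf z)-CN$. Take $\alpha=\Phi/t$, so that $\alpha^{1/\beta}r=\Phi$. The chains with $\len(\mathbf z)>Mr$ then contribute at most
\[
\sum_{N\ge1}21^N\exp\big(\Phi-\tfrac12cM\Phi-c'h\Phi N+CN\big)\le\exp\big(\Phi-\tfrac12cM\Phi\big)
\]
to $\PP_x(T_y\le t)$, provided that $h\Phi$ is large. By \eqref{Trough} we can fix $M$, independently of $h$, so that this is at most $\frac12\PP_x(T_y\le t)$.

By \eqref{Nlen}, at most $C_h$ chains remain. So one of them satisfies $\len(\mathbf z)\le Mr$, $N\le C/h$ and
\begin{equation}\label{best}
\Theta_t(x,y)\ge L_{\mathbf z}(\alpha)-\alpha t-C_h\qquad\text{for all }\alpha>0 .
\end{equation}

\textbf{Step 2. Extracting an itinerary.} Lemma \ref{cross} applies to every block of $\mathbf z$ whose endpoints are at $D$-distance $l\ge C_1hr$. It gives a crossing of some $K_v$ with $g_v\ge cl$. Start with the whole chain as one gap, and in each round remove such a crossing from every gap with $l\ge C_1hr$. After $j$ rounds we have an itinerary with at most $2^j$ gaps. Distinct vertices of $K_v$ are at distance at least $cg_v$, so the sum of $g_v$ over all removed crossings is at most $CMr$.

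Fix $k$ and put $h=\eta2^{-k-1}/C_1$. If $j<k$ and the total gap after $j$ rounds exceeds $\eta r$, then the next round increases the sum of the $g_v$ by at least $c\eta r/2$. For $k=k(\eta)$ large, this cannot happen for every $j<k$. We thus obtain an itinerary $\Gamma$ with at most $n_\eta:=2^{k+1}$ steps and $\gap(\Gamma)\le\eta r$. Its labelled steps are non-overlapping crossings in $\mathbf z$.

\textbf{Step 3. Comparing the costs.} Consider one of these crossings, of $K_v$ say, and write its words as $w^i=vu^i$. Apply the triangle inequality for $L_{\psi_v\alpha}$ to the points $F_v^{-1}(z_i)$, and then Lemma \ref{glue} to the words $u^i$. This gives
\[
\ell(\psi_v\alpha)\le\sum_i\Big(L^{w^i}_\alpha(z_{i-1},z_i)+C\log(2+\alpha r^\beta)\Big),
\]
where $i$ runs over the steps of the crossing. Sum over the crossings and use \eqref{Lprop}. Since $\Lambda_\Gamma(\alpha)\ge c\alpha^{1/\beta}r$, the logarithms can be absorbed, and
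\[
L_{\mathbf z}(\alpha)\ge(1-2\eta)\Lambda_\Gamma(\alpha)-C_\eta\qquad\text{for all }\alpha>0.
\]
Now apply \eqref{best} and \eqref{pert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
The case $x=y$ is contained in Theorem \ref{thA}, so let $x\ne y$.

\textbf{Step 1. Passage times.} Let $I_t^\eta$ be the infimum in the definition of $I_t=I_t(x,y)$. Let $\tilde I_t^\eta\ge I^\eta_t$ be the same infimum restricted to itineraries with at most $n_\eta$ steps. By the two lemmas,
\begin{equation}\label{both}
(1-C\eta)\tilde I_t^\eta-C_\eta\le\Theta_t\le(1+C\sqrt\eta)\tilde I_t^\eta+C_\eta\qquad\text{if }\Phi_t\ge R_\eta .
\end{equation}
Fix $t>0$. Apply the left inequality at the times $\sigma^kt$, and apply Lemma \ref{lowP} at these times to each fixed itinerary. By \eqref{Sscal},
\[
(1-C\eta)\tilde I_t^\eta\le\liminf_{k\to\infty}g^k\Theta_{\sigma^kt}\le\limsup_{k\to\infty}g^k\Theta_{\sigma^kt}\le(1+C\sqrt\eta)I_t^\eta .
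\]
Letting $\eta\to0$ shows that $g^k\Theta_{\sigma^kt}\to I_t$. The same display then gives $\tilde I_t^\eta=(1+O(\sqrt\eta))I_t$. Insert this into \eqref{both}, and use \eqref{Trough} when $\Phi_t<R_\eta$. We obtain
\begin{equation}\label{TI}
|\Theta_t(x,y)-I_t(x,y)|\le C\sqrt\eta\,I_t(x,y)+C_\eta\qquad(t>0).
\end{equation}

\textbf{Step 2. The heat kernel.} The function $t\mapsto p_t(y,y)$ is non-increasing. By the strong Markov property at $T_y$ and \eqref{NLE},
\[
p_t(x,y)\ge\PP_x\big(T_y\le(1-\eta)t\big)\,p_t(y,y)\ge\frac c{V_t(y)}e^{-\Theta_{(1-\eta)t}(x,y)}.
\]
By \eqref{HK} and \eqref{Trough}, there is $C_2$ such that $p_h(z,y)\le CV_h(y)^{-1}\PP_z(T_y\le C_2h)$ for all $z\in K$ and $0<h<1$. With $h=\eta t$, the Markov property gives
\[
p_t(x,y)=\EE_x\big[p_h(X_{t-h},y)\big]\le\frac C{V_{\eta t}(y)}e^{-\Theta_{(1+C_2\eta)t}(x,y)}.
\]
By \eqref{pert}, multiplying $t$ by $1+O(\eta)$ multiplies $I_t$ by $1+O(\eta)$. By \eqref{vol} below, $V_t(y)$ and $V_{\eta t}(y)$ agree with $V_t(x)$ up to a factor $C_\eta e^{\eta\Phi_t(x,y)}$. Since $I_t\asymp\Phi_t$, \eqref{sharp} follows from \eqref{TI} on taking $\eta$ small.
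\end{proof}

\subsection{Existence and failure of the Varadhan limit}

\begin{proof}[Proof of Theorem \ref{thD}(i)]
Put $\tau_i=\log(1/g_i)$. By Theorem \ref{thB} and \eqref{labels}, $\nu$ has an atom at $\tau_4$ and an atom at $2\tau_1$ or at $\tau_1+\tau_4$. Since $\tau_4/\tau_1$ is irrational, $\nu$ is non-arithmetic. Hence $\Lambda(\alpha)=\kappa_0\alpha^{1/\beta}$ for some $\kappa_0>0$, and
\[
S_\Gamma(t)=\kappa\big(|\Gamma|^\beta/t\big)^{\frac1{\beta-1}},\qquad\kappa=(\beta-1)(\kappa_0/\beta)^{\frac\beta{\beta-1}}.
\]
The inequality $|\Gamma|+\gap(\Gamma)\ge D(x,y)$ and \eqref{fill} now give $I_t=\kappa\Phi_t$. The uniform limit follows from \eqref{sharp}, because $ct^C\le V_t(x)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}(ii)]
Let $\mu_1$ be so small that $\mu_4\ge1/2$ and $\psi_1\le\psi_4$. In this proof constants depend on $s$ but \emph{not on $\mu$}. We shall show that
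\begin{equation}\label{jump}
\liminf_{n\to\infty}\frac{\ell(2\psi_1^{-n})}{\ell(\psi_1^{-n})}\ge1+c .
\end{equation}
This suffices. If the Varadhan limit existed, it would be finite and negative by \eqref{HK}. Laplace's method, \eqref{LG} and Lemma \ref{rough} would then show that $\alpha^{-1/\beta}\ell(\alpha)$ has a positive limit. The ratio in \eqref{jump} would tend to $2^{1/\beta}$. But $\beta\ge\beta_1\to\infty$ as $\mu_1\to0$.

\textbf{Step 1. Estimates in one cell.} Let $Z=V_0\cup\{m_{12},m_{13},m_{23}\}$. Since $\lambda=1/4$, we have $\partial_w\subset F_w(Z)$ for all $w$. Write $Q_\gamma=Q_\gamma^Z$, and let $u_z^\gamma$ be the corresponding minimizers.

The hitting distributions of the process do not depend on $\mu$, and mean hitting times are bounded by the resistance diameter. In a connected open set, the process can travel between any two points with positive probability, since the killed Green function is continuous and positive on the diagonal. The set $K\setminus Z$ is connected and dense. By Jensen's inequality and \eqref{pi}, we therefore have, for $z\in Z$ and $0<\gamma\le2$,
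\begin{equation}\label{unit}
u_z^\gamma\ge c\ \text{ on }K_4,\qquad Q_\gamma(z,z)\asymp1,\qquad -Q_\gamma(q_i,m_{23})\ge c\quad(i=2,3).
\end{equation}
In particular $\sum_{z'\in Z}Q_1(z,z')=\int u_z^1d\mu\ge c$. The transition weights \eqref{pi} decrease with the parameter, so
\begin{equation}\label{kill}
\sum_{z'\in Z}Q_\gamma(z,z')\ge c\,Q_\gamma(z,z)\qquad(\gamma\ge1).
\end{equation}

Put $\gamma_j=(\psi_4/\psi_1)^j$ for $j\ge0$. We claim that
\begin{equation}\label{gain}
Q_{2\gamma_j}(z,z)\ge\big(1+c(s/2)^j\big)Q_{\gamma_j}(z,z).
\end{equation}
At most two cells $K_v$ of level $j$ contain $z$. Their words have no digit $4$, so $s_v=b^j$ and $\gamma_j\psi_v=\psi_4^j\in[(s/2)^j,1]$. Take the function that equals $u^1_{F_v^{-1}z}\circ F_v^{-1}$ on each of these cells and vanishes elsewhere. It shows that $Q_{\gamma_j}(z,z)\le Cb^{-j}$.

Now let $u=u_z^{2\gamma_j}$. The function $u\circ F_v$ minimizes $\E_{2\psi_4^j}$ for its values on $Z$. These are non-negative and one of them is $1$. So $u\circ F_v\ge c$ on $K_4$ by \eqref{unit}, and
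\[
Q_{2\gamma_j}(z,z)-Q_{\gamma_j}(z,z)\ge\gamma_j\int u^2d\mu\ge c\gamma_j\mu_v=cb^{-j}\psi_4^j .
\]
This proves \eqref{gain}.

\textbf{Step 2. Walks at level $n$.} Let $\alpha=\psi_1^{-n}$ and $J=\bigcup_{|w|=n}F_w(Z)$. Write $\pi_\alpha$ for the kernel \eqref{pi} on $J$. Then $e^{-\ell(\alpha)}$ is the total $\pi_\alpha$-weight of the walks that start at $q_2$ and stop on reaching $q_3$. For $|w|=n$ we have $\psi_w\alpha=\gamma_{N_4(w)}\ge1$. We now use \eqref{Qsum} three times.
\begin{itemize}
\item By \eqref{unit}, $\pi_\alpha\ge c$ between neighbouring points of $J$ on the side $q_2q_3$. Hence $\ell(\alpha)\le C_32^n$.
\item By \eqref{kill}, the row sums of $\pi_\alpha$ are at most $1-c$.
\item The numbers $-Q_\alpha^J(z,z')$, $z\ne z'$, decrease with $\alpha$, since $\partial_\alpha Q^J_\alpha(z,z')=\int u_zu_{z'}d\mu\ge0$. If $z$ lies in a level $n$ cell with $N_4\le k$, then all level $n$ cells containing $z$ have $N_4\le k+1$. So \eqref{gain} gives $\pi_{2\alpha}(z,\cdot)\le e^{-a_k}\pi_\alpha(z,\cdot)$, where $a_k>0$ depends only on $k$ and $s$.
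\end{itemize}
A step in $K_w$ has Euclidean length at most $\rho_w=2^{-n-N_4(w)}$. So a walk from $q_2$ to $q_3$ either makes at least $2^{n-1}$ steps in cells with $N_4\le k$, or makes at least $2^{n+k}$ steps in total. Since $\pi_{2\alpha}\le\pi_\alpha$,
\[
e^{-\ell(2\alpha)}\le e^{-a_k2^{n-1}}e^{-\ell(\alpha)}+(1-c)^{2^{n+k}} .
\]
Fix $k$ with $(1-c)^{2^k}\le e^{-C_3-1}$. Then $\ell(2\alpha)\ge\ell(\alpha)+c'2^n-\log2$. Together with $\ell(\alpha)\le C_32^n$, this proves \eqref{jump}.
\end{proof}

\appendix
\section{Proof Details for the Rough Estimates}\label{appA}

Once $D$ is available, Theorem \ref{thA} follows from Lemma \ref{citeHK} by the usual chaining arguments; see \cite{Bar,GT}. We include them for completeness.

\begin{proof}[Proof of Theorem \ref{thA}]
Take $\beta$ and $D$ from Proposition \ref{metric}. By \eqref{crit}, $\beta\ge\beta_1>1$. The $D$-ball of radius $t^{1/\beta}$ about $x$ has measure comparable to $V_t(x)$, and $V_{2t}(x)\le CV_t(x)$. So $\mu$ is doubling for $D$, and
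\begin{equation}\label{vol}
V_t(x)\le C\Big(\frac{t+D(x,y)^\beta}{t'}\Big)^CV_{t'}(y)\qquad(0<t'\le t).
\end{equation}

For the lower bound, let $n=\lceil C_0(1+\Phi_t(x,y))\rceil$ and $r=c(t/n)^{1/\beta}$. Choose $c$ so small that \eqref{NLE} applies at time $t/n$ to points at $D$-distance at most $3r$. Then choose $C_0$ so large that $D(x,y)\le nr$. Divide a geodesic from $x$ to $y$ into $n$ equal parts. In the semigroup identity, restrict the intermediate points to the $D$-balls of radius $r$ about the division points. This gives $p_t(x,y)\ge e^{-Cn}/V_t(x)$.

For the upper bound, integrate \eqref{UE} over dyadic annuli. We find $c_3>0$ such that $\PP_x(D(x,X_t)\ge r)\le1/4$ whenever $t\le c_3r^\beta$. Let $\tau_r=\inf\{t:D(X_0,X_t)\ge r\}$. The strong Markov property gives $\PP_x(\tau_{2r}\le c_3r^\beta)\le1/2$. Hence $\EE_xe^{-\alpha\tau_{2r}}\le(1+e^{-c_3})/2$ for $r=\alpha^{-1/\beta}$. Paths are continuous, so iteration yields
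\begin{equation}\label{exit}
\EE_xe^{-\alpha\tau_R}\le C\exp(-c\alpha^{1/\beta}R)\qquad(\alpha,R>0).
\end{equation}
Optimizing in $\alpha$ gives $\PP_x(\tau_R\le t)\le C\exp(-c(R^\beta/t)^{1/(\beta-1)})$.

Let $R=D(x,y)/2$. Every point $z$ is at distance at least $R$ from $x$ or from $y$. Also $p_{t/2}(x,z)\le C/V_t(x)$ by \eqref{UE}, and likewise for $y$. Therefore
\[
p_t(x,y)\le\frac C{V_t(y)}\PP_x(\tau_R\le t/2)+\frac C{V_t(x)}\PP_y(\tau_R\le t/2),
\]
and \eqref{vol} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rough}]
Let $H$ be the scaling function of $(b,b,b,s)$. Then $W\asymp VH$ for radii at most $1$, so $t/V_t(x)\asymp H(x,W^{-1}(x,t))$ for $t\le1$. By \eqref{scal}, for $\alpha>1$ and $t\le1/\alpha$,
\[
\frac t{V_t(x)}\le\frac{C(\alpha t)^c}{\alpha V_{1/\alpha}(x)} .
\]
Together with \eqref{UE} and the monotonicity of $p_t(x,x)$, this gives $G_\alpha(x,x)\le C/(\alpha V_{1/\alpha}(x))$. If $\alpha D(x,y)^\beta\le1$, integrating the lower bound in \eqref{HK} over $t\in(\frac1{2\alpha},\frac1\alpha)$ gives $G_\alpha(x,y)\ge c/(\alpha V_{1/\alpha}(y))$. This proves the first assertion.

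By \eqref{LG}, it also shows that $L_\alpha(x,y)\le C$ for such $x,y$. Subdividing a geodesic gives the upper bound in \eqref{Lrough} for $\alpha>1$, and monotonicity in $\alpha$ extends it to $\alpha\le1$. The lower bound follows from \eqref{exit}.
\end{proof}

\section{Sums of Independent Passage Times}

The following is a quantitative form of Cram\'er's change of measure. It allows us to avoid any differentiability assumption on $\Lambda$.

\begin{lemma}\label{cramer}
Let $\xi_1,\dots,\xi_n$ be independent random variables with values in $[0,\infty)$, and let $Y$ be their sum. Suppose that $L_i(\alpha):=-\log\EE e^{-\alpha\xi_i}=o(\alpha)$ as $\alpha\to\infty$. Then, for $t>0$,
\[
-\log\PP(Y\le t)\le1+\sup_{\alpha>0}\bigg\{\sum_iL_i(\alpha)+6\Big(\sum_i(1+L_i(\alpha))^2\Big)^{1/2}-\alpha t\bigg\}.
\]
\end{lemma}

\begin{proof}
Let $\PP^\alpha$ be the probability measure with density proportional to $e^{-\alpha Y}$. Under $\PP^\alpha$ the $\xi_i$ are independent, and $\PP^\alpha(\alpha\xi_i>L_i(\alpha)+r)\le e^{-r}$ for $r\ge0$. Hence $\EE^\alpha(\alpha\xi_i)^2\le2(1+L_i(\alpha))^2$. So the mean $m(\alpha)$ and the standard deviation $v(\alpha)$ of $Y$ under $\PP^\alpha$ tend to $0$ as $\alpha\to\infty$, and
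\[
\alpha v(\alpha)\le\sqrt2\Big(\sum_i(1+L_i(\alpha))^2\Big)^{1/2}.
\]
By Chebyshev's inequality, $\PP^\alpha(|Y-m|\le2v)\ge3/4$. If $m+2v<t$ for all $\alpha$, then letting $\alpha\to0$ gives $\PP(Y\le t)\ge3/4$. Otherwise, by continuity, $m+2v=t$ for some $\alpha$. For this $\alpha$,
\[
\PP(Y\le t)\ge e^{-\sum_iL_i(\alpha)}\,\EE^\alpha\big[e^{\alpha Y};|Y-m|\le2v\big]\ge\tfrac34\exp\Big(-\sum_iL_i(\alpha)+\alpha t-4\alpha v\Big).\qedhere
\]
\end{proof}

\end{document}
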